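\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\begin{document}
\parskip=5pt
\title{Poles of intertwining operators for the odd orthogonal groups:\\
A short proof of a theorem of Goldberg and Shahidi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction}

\noindent
Let $M\simeq GL_n\times SO_{2m+1}$ be a maximal Levi subgroup of a split odd orthogonal group over a $p$--adic field. Let $\tau'\otimes\tau$ be an irreducible unitary supercuspidal representation of $M$, with $\tau'$ self-dual. The representation induced from it is irreducible exactly when the standard intertwining operator has a pole at $s=0$. The main theorem of Goldberg and Shahidi \cite[Theorem 4.9]{GS3} detects this pole by the non-vanishing of
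$$
cR_G(f',f_\tau)+\Res_{s=0}\sum_i|W(T_i)|^{-1}\int_{T_i'\setminus\Omega_i}\varphi_{\sA}(s,\gamma)|D(\gamma)|\,d\gamma .
$$
The regular term $R_G$ pairs twisted orbital integrals on $GL_n$ with orbital integrals on $G=SO_{2m+1}$. In the second, singular, term, $T_i'$ is the regular set of a torus and $\Omega_i$ is a compact open subset of it. We give a short proof of this theorem which treats all $n$ and $m$ together.

The method of decomposing the unipotent radical into $M$--orbits is due to Shahidi \cite{Sh2,Sh3}, and was developed in \cite{GS1,GS2}. In \cite{GS3} the norm correspondence is built for $n=2m+1$ out of the even orthogonal case, carried to the other ranges of $n$, and compared with the norm of Kottwitz and Shelstad. For symplectic and even orthogonal groups with blocks of equal size, Spallone \cite{Sp} expanded the intertwining integral in a power series whose coefficients are weighted orbital integrals. Li \cite{Li} related the regular term in the even orthogonal case to endoscopic transfer. The work closest to our Section 2 is the integration formula of Mitra and Spallone \cite{MS}, which covers $n\le 2m+1$; they also report an overlapping formula of X.~Yu. We borrow Spallone's expansion, and the section $\gamma\mapsto(\gamma-1)^{-1}$ of the norm used in these papers, but we rely on none of their results.

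Two observations shorten the proof. First, a generic element of the unipotent radical splits, according to eigenvalues, into a piece parameterized by a torus and a piece governed by a single vector. This gives the orbits and the Jacobian for all $n$ and $m$ at once. Second, the weights attached to non-compact tori need not be computed. They come from a cutoff which is invariant under a compact open subgroup of the smaller factor of $M$. Averaging, as in Harish-Chandra's formula for a supercuspidal character \cite{HC}, removes the cutoff. What remains is an ordinary orbital integral on the larger factor, and it vanishes.

The statement in \cite{GS3} needs two corrections. The Jacobian which enters the definition of its terms is taken there to be the twisted discriminant. It is in fact the geometric mean of the twisted and ordinary discriminants (Lemma 2.3; compare \cite{MS}). The two are proportional when $n=2m$. Also, when $n<2m$, the assertion that the singular term alone gives the residue is false for arbitrary $\Omega_i$, as Remark 4.5 shows. We prove it when $\Omega_i$ is empty for the compact tori, and supply the missing term for every other choice.

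Section 1 reduces the problem to a scalar integral. Section 2 describes the orbits, and Section 3 gives two lemmas on orbital integrals. The theorem is stated and proved in Section 4. Section 5 is not needed for that proof. There we make the averaging quantitative, and find that the singular term is zero whenever $n\ge 2m$. For $n=2m$ this was predicted in \cite[Remark 5.5]{GS3}.

\section{Preliminaries}

Let $F$ be a nonarchimedean local field of characteristic zero, with uniformizer $\varpi$ and residue field of order $q$. We use one letter for an algebraic group and its $F$--points. Let $w_r$ be the $r\times r$ antidiagonal matrix of ones, and $G(r)=SO(w_{2r+1})$. For an $r\times r'$ matrix $A$, put $A^*=w_{r'}\,{}^t\!A\,w_r$, and let $\|A\|$ be the largest absolute value of its entries. Fix $n\ge1$, $m\ge0$, and set
$$
G=G(m),\quad G'=GL_n,\quad \varepsilon(g)=(g^*)^{-1},\quad \eta=(-1)^n,\quad \ell=\min(\lfloor n/2\rfloor,m).
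$$
Let $P=MN\subset G(n+m)$ be the standard parabolic subgroup with $M=\{\diag(g,h,\varepsilon(g))\}\simeq G'\times G$. The elements of $N$ are
\begin{equation}\label{N}
u=(X,Y)=\begin{pmatrix}1&X&Y\\&1&-X^*\\&&1\end{pmatrix},\qquad Y+Y^*=-XX^*,
\end{equation}
and $M$ acts by $(g,h)u=(gXh^{-1},gYg^*)$. A Haar measure on $N$ is $du=dX\,d(Y-Y^*)$, and $\delta_P(g,h)=|\det g|^{n+2m}$. On the set $N'$ where $Y$ is invertible, $d^*u=|\det Y|^{-n/2-m}du$ is therefore $M$--invariant.

Let $w_0$ be the block antidiagonal matrix with blocks $1_n,\eta1_{2m+1},1_n$. For $u\in N'$, matrix multiplication gives
\begin{equation}\label{bruhat}
w_0^{-1}u\in\diag(\varepsilon(Y),Z,Y)\,N\,\bar u,\qquad Z=Z(u)=\eta(1+X^*Y^{-1}X)\in G,
\end{equation}
where $\bar u$ is the element of the opposite radical $\overline N$ with last block row $(Y^{-1},Y^{-1}X,1)$.

Let $\tau'\simeq\tilde\tau'$ and $\tau$ be irreducible unitary supercuspidal representations of $G'$ and $G$. On the representation unitarily induced from $\tau'|\det|^s\otimes\tau$, the operator $A(s)=A(s,\tau'\otimes\tau,w_0)$ is given by $A(s)\phi(g)=\int_N\phi(w_0^{-1}ug)\,du$. It converges for large $\re s$, continues meromorphically, and has at most a simple pole at $s=0$ \cite[IV.1]{W}.

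Let $\psi_{\tau'}=\langle\tau'(\cdot)v',\tilde v'\rangle$ and $f_\tau=\langle\tau(\cdot)v,\tilde v\rangle$ be matrix coefficients. The central character $\omega'$ of $\tau'$ is quadratic. A function $f'\in C_c^\infty(G')$ \emph{defines} $\psi_{\tau'}$ if $\psi_{\tau'}(Y)$ is the integral of $\omega'(z)f'(zY)$ over the center. We scale the measure on the center so that this reads
\begin{equation}\label{sharp}
\psi_{\tau'}(Y)=\int_{F^\times}f^\sharp(z^2Y)\,d^\times z,\qquad f^\sharp(Y)=\sum_{\alpha}\omega'(\alpha)f'(\alpha Y),
\end{equation}
where $\alpha$ runs over representatives of $F^\times/(F^\times)^2$ and $d^\times z$ gives the units volume one. Fix any integers $a,a'$, and let $\xi$ be the characteristic function of the neighborhood $\|X\|\le q^a$, $\|Y\|\le q^{a'}$ of the identity in $N$. Put
$$
\Psi_s(u)=\psi_{\tau'}(Y)f_\tau(Z)|\det Y|^s\xi(u),\qquad I(s)=\int_{N'}\Psi_s(u)\,d^*u .
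$$
The integral converges absolutely for $\re s\ge n/2+m$. The following is a form of Rallis's lemma \cite[Lemma 4.1]{Sh2}.

\begin{lemma}\label{rallis}
The function $I(s)$ is meromorphic, and $A(s)$ has a pole at $s=0$ if and only if $\Res_{s=0}I(s)\ne0$ for some $f'$ and $f_\tau$.
\end{lemma}

\begin{proof}
Identify the element of $\overline N$ with last row $(B,C,1)$ with $(C,B^*)\in N$. Then $u\mapsto\bar u$ becomes $(X,Y)\mapsto(Y^{-1}X,\varepsilon(Y))=(Y^{-1},1)u$, which preserves $Z$. An integral over $P\backslash G(n+m)$ can be computed on $\overline N$ or on $w_0^{-1}N$, so \eqref{bruhat} gives $d\bar u=|\det Y|^{-n-2m}du$, up to a constant. Thus $u\mapsto\bar u$ preserves $d^*u$, up to a constant. Let $\phi_s$ be the section supported in $P\overline N$ which equals $\xi\cdot v'\otimes v$ on $\overline N$. By \eqref{bruhat},
$$
\langle A(s)\phi_s(1),\tilde v'\otimes\tilde v\rangle=\int_{N'}\Psi_s(\bar u)\,d^*u,
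$$
a positive multiple of $I(s)$. This gives the continuation and one implication.

Conversely, if $A(s)$ has a pole, then $\phi\mapsto(\Res_{s=0}A(s))\phi(1)$ is a nonzero map which factors through the Jacquet module along $N$. It kills the functions supported in the open cell $Pw_0^{-1}N$, since for these the integral is over a compact set. By the geometric lemma \cite{BZ} and supercuspidality, only this cell and $P$ contribute to the Jacquet module. So the map factors through $\phi\mapsto\phi(1)$. As $\phi_0(1)=v'\otimes v$, it is nonzero on one of our sections.
\end{proof}

\section{The norm correspondence}

Let $V=F^{2m+1}$, with its quadratic form, and $W=F^n$. We view $X$ as a map $V\to W$, $Y$ as a map $W^\vee\to W$, and $*$ as transposition. For $u\in N'$ put
$$
\rho=\eta Z=1+X^*Y^{-1}X,\qquad \nu=1+XX^*Y^{-1}=-Y^*Y^{-1}.
$$
Then
\begin{equation}\label{rel}
X\rho=\nu X,\qquad \nu Y\nu^*=Y.
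\end{equation}
The maps $\rho$ and $\nu$ have determinant $\eta$, and they have the same eigenvalues other than $1$, with multiplicity. Those other than $\pm1$ occur in inverse pairs, so there are at most $2\ell$ of them. Call $u$ \emph{generic} if there are $2\ell$ distinct ones and $X$ has maximal rank.

\begin{deff}
A \emph{family} consists of a nondegenerate subspace $U\subset V$ of dimension $2\ell$, with orthogonal complement $V_0$; an identification $W=U\oplus W_0$, where $W_0\subset W$; a maximal torus $T\subset SO(U)$; and a solution $(X_0,Y_0)$ of \eqref{N} for $(V_0,W_0)$, with $Y_0$ invertible and $X_0$ of maximal rank. Let $T'$ be the set of elements of $T$ with distinct eigenvalues on $U$, none of which can then be $\pm1$. For $\gamma\in T'$ put
$$
u_\gamma=\bigl(1\oplus X_0,\ (\eta\gamma-1)^{-1}\oplus Y_0\bigr).
$$
\end{deff}

Since $(t-1)^{-1}+(t^{-1}-1)^{-1}=-1$, this is a point of $N'$. It is generic, and $Z(u_\gamma)=\gamma\oplus Z_0$ with $Z_0$ independent of $\gamma$.

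By the definition of $\ell$, either $\dim W_0\le1$ or $\dim V_0=1$. So $X_0$ has rank at most one, and the corresponding maps $\rho_0,\nu_0$ have eigenvalues $1,\dots,1,\eta$. When $W_0\ne0$ there are three possibilities.

(i) If $n<2m$, then $W_0$ is a line, $X_0^*$ is an anisotropic vector of $V_0$, and $Y_0=-\frac12X_0X_0^*$. By Witt's theorem, $GL(W_0)\times SO(V_0)$ has finitely many orbits on such pairs, all open.

(ii) If $n>2m$ is odd, then $X_0$ is a vector spanning the $(-1)$--eigenspace of $\nu_0$. By \eqref{rel}, $Y_0$ is the direct sum of $-\frac12X_0X_0^*$ and a symplectic form on the fixed hyperplane. These pairs form one $GL(W_0)$--orbit.

(iii) If $n>2m$ is even, then $\det Y_0$ is the determinant of the skew part of $Y_0$, because the adjugate of that part is alternating. So the pair amounts to a symplectic form and a nonzero vector, and again there is one $GL(W_0)$--orbit.

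It is convenient to order the two factors of $M$ by size:
$$
(H_1,H_2)=(G,G')\ \text{ if }n\ge2m,\qquad (H_1,H_2)=(G',G)\ \text{ if }n<2m.
$$
A family embeds $T$ in both. Let $\Delta_0$ be the stabilizer of $u_\gamma$ in $H_2$. It does not depend on $\gamma$: it is $SO(\ker X)$ if $n\le2m$, a symplectic group in case (ii), and the stabilizer of a vector in $Sp(W_0)$ in case (iii). Put $\Delta=T\Delta_0$, with $T$ diagonal in $M$. This unimodular group fixes every $u_\gamma$.

\begin{lemma}\label{orbits}
Each generic point is $u_\gamma$ for exactly one family and one $\gamma$. There are finitely many $M$--orbits of families, and $\Delta$ has finite index in the stabilizer of a family. If $n\ge2m$, the orbits correspond to the conjugacy classes of Cartan subgroups $T$ of $G$, and the index is the order of $W(T)=N_G(T)/T$.
\end{lemma}

\begin{proof}
Let $u$ be generic. Decompose $V=U\oplus V_0$ under $\rho$ and $W=W_1\oplus W_0$ under $\nu$, the second summands being the generalized eigenspaces for $\pm1$. By \eqref{rel}, $X=X_1\oplus X_0$ and $Y=Y_1\oplus Y_0$. On $U$ the map $\rho-1=X_1^*Y_1^{-1}X_1$ is invertible. So $X_1$ identifies $U$ with $W_1$, and then $Y_1=(\rho-1)^{-1}$. Take $\gamma=Z|_U$ and let $T$ be its centralizer. All these choices are forced.

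The finiteness statements follow from (i)--(iii), Witt's theorem, and the finiteness of Weyl groups and of the set of conjugacy classes of maximal tori. If $n\ge2m$, a pair $(U,T)$ is the same as a Cartan subgroup of $G$, and $G'$ is transitive on the remaining data. Hence the stabilizer of a family maps onto $N_G(T)$, with kernel $\Delta_0$.
\end{proof}

We regard $Y$ as the element $Y\rtimes\varepsilon$ of $G'\rtimes\langle\varepsilon\rangle$ when we speak of its centralizer or Jordan decomposition. Let $D_\varepsilon(Y)$ and $D_G(Z)$ be the products of the nonzero eigenvalues of $1-\operatorname{Ad}$ on the Lie algebras of $G'$ and $G$. Let $D(\gamma)$ be the Weyl discriminant of $\gamma\oplus1$ in $SO(U\oplus F)$, and put
$$
\kappa(\gamma)=|\det(\eta\gamma-1)|^{\,n/2+m-2\ell},
$$
the determinant being taken on $U$. Note that $\kappa=1$ if $n=2m$.

\begin{lemma}\label{jac}
The map $M/\Delta\times T'\to N'$, $(\bh,\gamma)\mapsto\bh u_\gamma$, pulls $d^*u$ back to $\kappa(\gamma)|D(\gamma)|\,d\bh\,d\gamma$, for an invariant measure $d\bh$. Moreover, $\kappa(\gamma)|D(\gamma)|$ is a constant multiple of $|D_\varepsilon(Y)D_G(Z)|^{1/2}$, evaluated at $u_\gamma$.
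\end{lemma}

\begin{proof}
By invariance we work at $(1,\gamma)$, and we ignore factors independent of $\gamma$. Write $\rho=\eta\gamma$, $Y_1=(\rho-1)^{-1}$, $p=|\det(\rho-1)|$ and $p'=|\det(\rho-\eta)|$. Then $|D|=|D_U|p'$, where $D_U$ is the discriminant of $SO(U)$. An element $(A,B)$ of $\operatorname{Lie}M$ moves $u_\gamma$ by
$$
\dot X=AX-XB,\qquad \dot Y=AY+YA^*.
$$
Index blocks by $1$ for $U$ and $0$ for its complements. As coordinates we may use $\dot X$, $\dot Y_{10}$, and the skew parts of $\dot Y_{11}$ and $\dot Y_{00}$. The differential is then a direct sum of three maps.

The $(0,0)$ part is independent of $\gamma$. It is invertible because the orbit of $(X_0,Y_0)$ is open.

In the $(1,1)$ part, eliminate $A_{11}$ by means of $\dot X_{11}=A_{11}-B_{11}$. What is left is the differential of the conjugation map $SO(U)/T\times T\to SO(U)$, followed by that of $\rho\mapsto(\rho-1)^{-1}$. The first has Jacobian $|D_U|$. The second is $B\mapsto Y_1^*BY_1$ on $\mathfrak{so}(U)\simeq\wedge^2U$, with Jacobian $p^{1-2\ell}$.

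The off-diagonal part is
$$
\dot X_{10}=A_{10}X_0-B_{10},\quad \dot X_{01}=A_{01}+X_0B_{10}^*,\quad \dot Y_{10}=A_{10}Y_0+Y_1A_{01}^*.
$$
Eliminating $B_{10}$ and $A_{01}$, and using $X_0X_0^*=(\nu_0-1)Y_0$, leaves
$$
A_{10}\longmapsto Y_1(\rho A_{10}-A_{10}\nu_0)Y_0 .
$$
As $\nu_0$ has eigenvalues $1,\dots,1,\eta$, the Jacobian is $p'/p$. The density of $d^*u$ is $p^{n/2+m}$, and the product of these factors is $\kappa|D|$.

The same blocks give $|D_G(Z)|=|D_U|\,p'p^{2m-2\ell}$. On $\mathfrak{gl}(W)$, the element $Y\rtimes\varepsilon$ acts by $A\mapsto-YA^*Y^{-1}$, whose square is $\operatorname{Ad}\nu^{-1}$. It interchanges the off-diagonal blocks, which thus contribute $p'p^{n-2\ell-1}$. In $\mathfrak{gl}(U)$, each root of $T$ in $SO(U)$ occurs on two lines, which are interchanged; these contribute $|D_U|$. For each weight $\chi$ of $U$, the weight $\chi^2$ occurs on one line, with eigenvalue $\chi(\rho)^{-1}$; these contribute $p$. So $|D_\varepsilon(Y)|=|D|p^{n-2\ell}$, and the second assertion follows.
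\end{proof}

Let $\{T_i\}$ represent the conjugacy classes of Cartan subgroups of $G(\ell)$, and let $T_i'$ be the regular set of $T_i$. Throughout, regular means strongly regular, that is, having distinct eigenvalues. Choose one family in each $M$--orbit. If $n\ge2m$, take their tori to be the $T_i$. If $n<2m$, identify each of their tori with some $T_i$, preserving eigenvalues; this is possible because maximal tori of $SO(U\oplus F)$ transfer to the split form $G(\ell)$.

For $\gamma\in T_i'$, let $\sA(\gamma)$ be the finite set of points $u_\gamma$ of the families attached to $T_i$. This is the norm correspondence. When $n\ge2m$, the set $\sA(\gamma)$ is a single point, with $Z=\gamma$. The generic points form a nonempty Zariski open subset of $N$, so for integrable $\Psi$ the two lemmas give
\begin{equation}\label{weyl}
\int_{N'}\Psi\,d^*u=\sum_i|W(T_i)|^{-1}\int_{T_i'}\kappa(\gamma)\sum_{u\in\sA(\gamma)}\int_{M/\Delta}\Psi(\bh u)\,d\bh\ |D(\gamma)|\,d\gamma .
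\end{equation}
Here, for $n<2m$, we have absorbed into $d\bh$ the ratio of $|W(T_i)|$ to the index in Lemma \ref{orbits}. For $n\ge2m$, $d\bh$ is the usual quotient of one Haar measure on $M$ by compatible measures on the groups $\Delta$, since all families are conjugate over $\overline F$ and the computation above is algebraic.

\section{Orbital integrals}

Fix a family. Let $x_1,x_2$ be the elements $Z,Y$ attached to $u_\gamma$, numbered so that $x_j\in H_j$. In both groups write $h\cdot x=hxh^*$. This is conjugation in $G$ and twisted conjugation in $G'$.

The centralizer of $Y$ commutes with $\nu$, so the following facts can be read off from Section 2. The element $x_1$ is semisimple, with connected centralizer $T$. The connected centralizer of $x_2$ is $T\Delta_0$, and $x_2$ is semisimple except in case (iii). In that case its unipotent part is a transvection, and its semisimple part has connected centralizer $T\times Sp(W_0)$. Put
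$$
\Phi(x_1,f)=\int_{H_1/T}f(h\cdot x_1)\,dh,\qquad \Phi(x_2,f)=\int_{H_2/T\Delta_0}f(h\cdot x_2)\,dh,
$$
with measures such that $\int_{M/\Delta}=\int_{H_2/T\Delta_0}\int_{H_1}$. We write $\Phi_\varepsilon$ when the group is $G'$.

Let $E\subset\operatorname{End}U$ be the commutant of $T$. It is an \'etale algebra, $T=\{t\in E: tt^*=1\}$, and we regard $E^\times$ as a subgroup of $G'$. For $x=\beta\oplus Y_0$ and $\beta,e\in E^\times$, we have
\begin{equation}\label{square}
e^2x=e\cdot(tx),\qquad t=e/e^*\in T.
\end{equation}

We use two standard facts. In them, $H$ is a connected reductive group acting on itself, on its Lie algebra $\fh$, or, if $H=G'$, on $G'\rtimes\varepsilon$.

\noindent(H1) (\cite{R}, \cite[\S17]{K1}.) Orbital integrals of $C_c^\infty$ functions converge. Replacing $f$ by $f(z^2\,\cdot)$ multiplies its integral over a nilpotent orbit $O$ by $|z|^{-\dim O}$. The invariant distributions on a closed invariant set of nilpotent elements are spanned by the integrals over its orbits.

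\noindent(H2) (Harish-Chandra's compactness lemma and descent; \cite{HC}, \cite[Lemma 2.1]{A}.) Let $x$ be semisimple, with connected centralizer $H_x$. There is an invariant open neighborhood $\omega$ of $0$ in $\fh_x$ with the following property. For $f\in C_c^\infty$, those $h$ with $f(h\cdot(\exp(S)x))\neq0$ for some $S\in\omega$ form a relatively compact set in $H/H_x$. Consequently there is $f_x\in C_c^\infty(\fh_x)$ with $\Phi(\exp(S)x,f)=\Phi(S,f_x)$ for $S\in\omega$. On $\fh$, read $S+x$ for $\exp(S)x$. Being invariant, $\omega$ contains every element with small semisimple part.

The next lemma gives the convergence of $R_G$. For regular elements it is Harish-Chandra's. The proof adapts his homogeneity argument, which Kottwitz \cite{K2} extended to all semisimple elements.

\begin{lemma}\label{bound}
For $f_j\in C_c^\infty(H_j)$, the function $\kappa(\gamma)|D(\gamma)|\Phi(x_1,f_1)\Phi(x_2,f_2)$ is bounded on the intersection of $T'$ with any compact subset of $T$.
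\end{lemma}

\begin{proof}
We begin on a Lie algebra $\fh$. Let $\fs$ be a commutative subspace of semisimple elements, $\mathfrak l$ its centralizer, and $\zeta\in\mathfrak l$ a nilpotent element. For those $S\in\fs$ with centralizer $\mathfrak l$, the centralizer of $S+\zeta$ is a fixed group. Using a fixed measure, put
$$
J_S(f)=|\det(\operatorname{ad}S\,|\,\fh/\mathfrak l)|^{1/2}\,\Phi(S+\zeta,f).
$$
We claim that $J_S(f)$ is bounded for bounded $S$, and argue by induction on $\dim\fh$. After splitting off the center, we may take $\fh$ semisimple. Descent and induction then give the claim on compact subsets of $\fs\setminus\{0\}$.

Let $d$ be the dimension of the orbit of $S+\zeta$, and $\delta f=f(\varpi^2\,\cdot)$. By (H1) for $\mathfrak l$, we have $J_{\varpi^2S}(f)=q^{-d}J_S(\delta f)$. The function $f_0=\prod_{j=0}^d(\delta-q^j)f$ has integral zero on every nilpotent orbit of dimension at most $d$. Restrict it to the closed set of elements whose orbits have dimension at most $d$. By (H1), it is there a sum of functions $\phi-\phi^h$ and a function whose compact support contains no nilpotent element. Hence $J_S(f_0)=0$ for small $S$.

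For small $S$, the sequence $b_k=J_{\varpi^{2k}S}(f)$ therefore satisfies a fixed linear recurrence with the simple roots $1,q^{-1},\dots,q^{-d}$. So $\sup_k|b_k|\le C\max_{k\le d}|b_k|$. Letting $S$ range over a small compact shell proves the claim.

By descent, the normalized orbital integrals at the elements $tx$ which occur below are bounded for bounded $t\in T$. Here $x=1\oplus Z_0$ or $\beta\oplus Y_0$, and the claim is applied with $\fs=\operatorname{Lie}T$ and $\zeta$ the logarithm of the unipotent part of $x$. Now $Z=\gamma(1\oplus Z_0)$. Also $(\eta\gamma-1)^{-1}=e^2\beta$, with $\beta$ in a finite set of representatives of $E^\times/(E^\times)^2$. By \eqref{square}, $Y$ is conjugate to $t(\beta\oplus Y_0)$ by an element which commutes with $T\Delta_0$. Since $\eta\gamma=-t^{-2}\beta^*/\beta$, the element $t$ is bounded when $\gamma$ is. Thus $|D_G|^{1/2}\Phi$ and $|D_\varepsilon|^{1/2}\Phi_\varepsilon$ are bounded, and we conclude by Lemma \ref{jac}.
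\end{proof}

The second lemma is Selberg's principle. By a cusp form we mean a $C_c^\infty$ function whose two-sided translates have integral zero on the unipotent radical of every proper parabolic subgroup.

\begin{lemma}\label{selberg}
If $T$ is not compact and $f$ is a cusp form on $H_2$, then $\Phi(x_2,f)=0$.
\end{lemma}

\begin{proof}
A nontrivial rational cocharacter of $T$ defines a proper parabolic subgroup of $H_2$, with Levi factor $L$ and unipotent radical $Q$, both normalized by $x_2$. The connected centralizer of the semisimple part of $x_2$ commutes with $T$, so it lies in $L$. Hence, for $x\in L\cdot x_2$, the map $y\mapsto y\cdot x$ is a bijection from $Q$ to $Qx$ with constant Jacobian. By the Iwasawa decomposition, $\Phi(x_2,f)$ is an integral of terms $\int_Qf(hyxh^*)\,dy$, all of which vanish.
\end{proof}

\section{Poles of intertwining operators}

We keep a fixed family, and functions $f_j\in C_c^\infty(H_j)$. Put $\Xi=X$ if $H_1=G'$, and $\Xi=X^*$ if $H_1=G$. This matrix is independent of $\gamma$, and $(h_1,h_2)\in M$ sends it to $h_1\Xi h_2^*$.

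\begin{lemma}\label{unif}
Let $\gamma\in T'$.

{\rm(a)} The function $h\mapsto f_j(h\cdot x_j)$ is unchanged if we vary $\gamma$ slightly, or replace $x_j$ by $tx_j$ with $t\in T$ near $1$.

{\rm(b)} There is an integer $b\ge0$ such that every coset in $H_2/T\Delta_0$ on which $f_2(h_2\cdot x_2)\ne0$ has a representative satisfying
\begin{equation}\label{norm}
q^{-b}\|h\|\le\|h\,\Xi h_2^*\|\le q^b\|h\|\qquad\text{for all }h\in H_1.
\end{equation}
If $\ell=0$, only the upper bound is asserted.
\end{lemma}

\begin{proof}
(a) The perturbed element is $yx_j$, with $y$ near $1$ in $T$ (for $G$) or in $E^\times$ (for $G'$). Let $L$ be the connected centralizer of the semisimple part of $x_j$; it commutes with all such $y$. By (H2) and \eqref{square}, there is a compact set $\Sigma$ such that all the functions in question vanish off $\Sigma L$. For $h=\sigma l\in\Sigma L$ we have $h\cdot(yx_j)=(\sigma y\sigma^{-1})(h\cdot x_j)$. Since $f_j$ is left invariant under an open subgroup, (a) follows.

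(b) If $x_2$ is semisimple, then $L=T\Delta_0$ and we take $h_2\in\Sigma$. In case (iii) we take $h_2=\sigma l$ with $l\in Sp(W_0)$. The vector $lX_0$ is bounded, because $(lX_0)(lX_0)^*=-l(Y_0+Y_0^*)l^*$ is. So in every case $B=\Xi h_2^*$ stays in a compact set of matrices, each of which is surjective if $H_1=G'$, and has image containing $U$ if $H_1=G$. This gives the upper bound.

If the lower bound failed, some limit $A\ne0$ of scalar multiples of elements of $H_1$ would satisfy $AB=0$, for a $B$ in this compact set. This is impossible if $B$ is surjective. If $H_1=G$, then $AA^*$ is a scalar, and it is zero because $A$ kills $U\neq0$. The image of $A^*$ is then a nonzero totally isotropic subspace of the anisotropic line $V_0$, which is again impossible.
\end{proof}

For an integer $k$, let $\chi_k$ be the characteristic function of the matrices of norm at most $q^k$, and put
$$
c_k(\gamma)=\int_{H_2/T\Delta_0}f_2(h_2\cdot x_2)\int_{H_1}f_1(h\cdot x_1)\,\chi_k(h\,\Xi h_2^*)\,dh\,dh_2 .
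$$
This converges absolutely. Indeed, the inner integrand is supported in a compact set independent of $h_2$: by (H2) if $T$ is compact, and otherwise by \eqref{norm} and the bounds which $f_1$ imposes on $|\det h|$.

\begin{prop}\label{key}
{\rm(a)} If $T$ is compact, then $c_k(\gamma)=\vol(T)\Phi(x_1,f_1)\Phi(x_2,f_2)$ for large $k$.

{\rm(b)} Suppose that the two functions are $f_\tau$ and the restriction of $\psi_{\tau'}$ to a level set of $|\det|$. If $T$ is not compact, then $c_k(\gamma)=0$ for large $k$.
\end{prop}

\begin{proof}
(a) The variable $h$ stays in a compact set. By \eqref{norm}, the cutoff is $1$ for large $k$.

(b) For $\lambda\ge1$, let $K_\lambda$ be the group of $y\in H_1$ with $\|y-1\|\le q^{-\lambda}$. With $B=\Xi h_2^*$, \eqref{norm} gives $\|h(y-1)B\|<\|hB\|$ for $y\in K_{2b+1}$. So the cutoff is right $K_{2b+1}$--invariant in $h$.

Since $x_1$ is semisimple with connected centralizer $T$, the map $(y,t)\mapsto y\cdot(tx_1)$ from $H_1\times T$ to $H_1$ is submersive at $(1,1)$. By Lemma \ref{unif}(a), there is therefore a $\lambda$ with the following property:
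\begin{equation}\label{move}
\begin{gathered}
\text{for each $x\in x_1K_\lambda$ there is a $y\in K_{2b+1}$ such that}\\
f_1(h\cdot x)=f_1((hy)\cdot x_1)\quad\text{for all }h\in H_1.
\end{gathered}
\end{equation}
Thus the inner integral is unchanged if we replace $x_1$ by any such $x$. It is then also unchanged if we replace $f_1(h\cdot x_1)$ by the average
$$
\bar f(h)=\vol(K_\lambda)^{-1}\int_{K_\lambda}f_1(hx_1yh^*)\,dy .
$$

Now $f_1$ comes from a coefficient $\langle\pi(\cdot)v,\tilde v\rangle$, with $\pi=\tau$ or $\tau'$. So $\bar f(h)=0$ unless $\pi(h^*)v$ has nonzero projection on the $K_\lambda$--fixed vectors. As $\pi$ is supercuspidal, this confines $h$ to a compact set modulo the center. The value of $|\det h|$ is also prescribed, so $\bar f$ has compact support. For large $k$ the cutoff is $1$ on this support, uniformly in $h_2$, and
$$
c_k(\gamma)=\Phi(x_2,f_2)\int_{H_1}\bar f(h)\,dh .
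$$
This is zero by Lemma \ref{selberg}.
\end{proof}

The contribution of the orbit of $u=u_\gamma$ to $I(s)$ is
$$
\psi(s,u)=\int_{M/\Delta}\Psi_s(\bh u)\,d\bh .
$$
Put $f^\sharp_s=f^\sharp|\det|^s$ and $c=(2n\log q)^{-1}$.

\begin{corollary}\label{orbit}
The function $\psi(s,u_\gamma)$ is locally constant in $\gamma$ and meromorphic in $s$. If $T$ is not compact, it is entire. If $T$ is compact, its difference from $cs^{-1}\vol(T)\Phi_\varepsilon(Y,f_s^\sharp)\Phi(Z,f_\tau)$ is holomorphic at $s=0$.
\end{corollary}

\begin{proof}
Insert \eqref{sharp}, and translate $\bh$ by the central element $z^{-1}$ of $G'$. Writing $(X,Y)=\bh u$ and $Z=Z(\bh u)$ in the integrand, and summing over $|z|=q^k$, we get
\begin{equation}\label{series}
\psi(s,u)=\sum_{k\in\mathbb Z}q^{-2nks}\int_{M/\Delta}f^\sharp_s(Y)f_\tau(Z)\,\xi(\varpi^kX,\varpi^{2k}Y)\,d\bh .
\end{equation}
As $Y$ lies in a compact subset of $G'$, the condition which $\xi$ imposes on $Y$ fails for $k\ll0$ and is automatic for $k\gg0$. By Lemma \ref{unif}(a), applied to finitely many functions, the integrands are locally constant in $\gamma$, uniformly in $k$ and $s$. For large $\re s$, \eqref{series} converges absolutely for almost all $\gamma$ by \eqref{weyl}, and hence for all $\gamma$.

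Each integral in \eqref{series} is a Laurent polynomial in $q^{-s}$. For large $k$ it is $c_{k+a}(\gamma)$, formed with $f^\sharp_s$ and $f_\tau$. If $T$ is compact, Proposition \ref{key}(a) shows that the tail of the series is geometric, and $(1-q^{-2ns})^{-1}$ has residue $c$.

Finally, \eqref{series} holds with any $C_c^\infty$ function in place of $f^\sharp$ which satisfies the first equation of \eqref{sharp}. One such function is the restriction of $\psi_{\tau'}$ to $q^{-2n}<|\det|\le1$. With this choice, Proposition \ref{key}(b) shows that the series is finite when $T$ is not compact.
\end{proof}

We can now write down the terms of the theorem. For $\gamma\in T_i'$, put
\begin{align*}
\psi_{\sA}(s,\gamma)&=\kappa(\gamma)\sum_{u\in\sA(\gamma)}\psi(s,u),\\
r(s,\gamma)&=\kappa(\gamma)\vol(T_i)\sum_{u\in\sA(\gamma)}\Phi_\varepsilon(Y,f_s^\sharp)\Phi(Z,f_\tau)\qquad(T_i\text{ compact}),
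\end{align*}
and $r=0$ on the other tori. For a collection $\Omega=(\Omega_i)$ of subsets of the $T_i'$, abbreviate
$$
\int_\Omega\phi=\sum_i|W(T_i)|^{-1}\int_{\Omega_i}\phi(\gamma)|D(\gamma)|\,d\gamma,\qquad R(\Omega)=\int_\Omega r(0,\cdot),
$$
and let $\mathcal T=(T_i')$.

As in \cite{GS3}, $R_G$ is the part of $R(\mathcal T)$ coming from orbits with $Z$ regular elliptic in $G$, and $\varphi_{\sA}$ is $\psi_{\sA}$ less the polar terms of those orbits. If $n\ge2m$, this means that $\varphi_{\sA}=\psi_{\sA}-cs^{-1}r$ and $R_G=R(\mathcal T)$. Explicitly,
$$
R_G(f',f_\tau)=\sum_{T_i\ \mathrm{elliptic}}\frac{\vol(T_i)}{|W(T_i)|}\int_{T_i'}\Phi(\gamma,f_\tau)\,\Phi_\varepsilon(\sA(\gamma),f')\,|D(\gamma)|\,d\gamma,
$$
where $\Phi_\varepsilon(\sA(\gamma),f')=\kappa(\gamma)\sum_\alpha\omega'(\alpha)\Phi_\varepsilon(\alpha Y,f')$ for the point $(X,Y)$ of $\sA(\gamma)$. If $n<2m$, then $Z$ acts by $\eta$ on $\ker X$, which has dimension at least two. So $Z$ is never regular, $R_G\equiv0$, and $\varphi_{\sA}=\psi_{\sA}$.

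\begin{thm}\label{main}
For each $i$ let $\Omega_i$ be a compact open subset of $T_i'$. The integrals defining $R_G$ and $R(\Omega)$ converge absolutely, and the sum in
$$
R_{\mathrm{sing}}(f',f_\tau)=\Res_{s=0}\sum_i|W(T_i)|^{-1}\int_{T_i'\setminus\Omega_i}\varphi_{\sA}(s,\gamma)|D(\gamma)|\,d\gamma
$$
continues meromorphically from large $\re s$. Let $c=(2n\log q)^{-1}$.

{\rm(a)} If $n\ge2m$, then $\Res_{s=0}I(s)=cR_G(f',f_\tau)+R_{\mathrm{sing}}(f',f_\tau)$.

{\rm(b)} If $n<2m$, then $R_G\equiv0$ and $\Res_{s=0}I(s)=cR(\Omega)+R_{\mathrm{sing}}(f',f_\tau)$. In particular, the residue equals $R_{\mathrm{sing}}$ if $\Omega_i$ is empty for each compact $T_i$.

In both cases, $A(s,\tau'\otimes\tau,w_0)$ has a pole at $s=0$ if and only if the right side is nonzero for some matrix coefficient $f_\tau$ of $\tau$ and some $f'$ which defines a matrix coefficient of $\tau'$.
\end{thm}

\begin{proof}
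By Lemma \ref{bound}, $r(s,\gamma)|D(\gamma)|$ is a Laurent polynomial in $q^{-s}$ whose coefficients are bounded functions on compact tori. So its integrals converge absolutely and are entire. By \eqref{weyl},
$$
I(s)=\int_\Omega\Bigl(\psi_{\sA}-\frac cs\,r\Bigr)+\frac cs\int_\Omega r+\int_{\mathcal T\setminus\Omega}\psi_{\sA}.
$$
By Lemma \ref{unif}(a) and Corollary \ref{orbit}, the first integral is a finite sum of meromorphic functions which are holomorphic at $s=0$. This continues the last integral, and proves (b). To get (a), move $cs^{-1}\int_{\mathcal T\setminus\Omega}r$ from the third term to the second. The last assertion is Lemma \ref{rallis}.
\end{proof}

\begin{rmk}
The term $R(\Omega)$ in (b) is absent from \cite{GS3}, but it cannot be dropped. Take $n=1$, $m\ge1$, $\tau'$ trivial and $\tau$ generic. Then $\ell=0$, and we may take $\Omega=\mathcal T=\{1\}$, so that $R_G=R_{\mathrm{sing}}=0$. On the other hand, for generic $\tau$ the operator has a pole at $s=0$ exactly when $L(s,\tau'\times\tau)L(2s,\tau',\mathrm{sym}^2)$ does \cite{Sh1}. Here the second factor is $(1-q^{-2s})^{-1}$, so there is a pole. The point is that the orbital integral of a cusp form need not vanish at a singular element.
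\end{rmk}

\section{The singular term, and the connection with twisted endoscopy}

We now estimate how large $k$ must be in Proposition \ref{key}. Logarithmic estimates of this kind go back to \cite{HC}, and were brought to the present problem in \cite{Sp}. We obtain ours from quantifier elimination, in the manner of Denef \cite{De}. The result is that the compact tori account for the whole residue, as anticipated in \cite{MS}.

\begin{thm}\label{sing}
For all $n$ and $m$ we have $\Res_{s=0}I(s)=cR(\mathcal T)$. In particular, $R_{\mathrm{sing}}\equiv0$ if $n\ge2m$.
\end{thm}

\begin{proof}
Both sides depend only on $\psi_{\tau'}$ and $f_\tau$, since $c\,r(0,\gamma)$ is the residue of $\psi_{\sA}(s,\gamma)$. So we may use in \eqref{series} a finite sum of functions as in Proposition \ref{key}(b). It suffices to show that, for these functions and each family, $\kappa|D|\sup_k|c_k|$ is integrable on $T'$. For then the integrals of $c_k$ converge to the integral of $\lim c_k$, and Abel's theorem applies to the integral of \eqref{series}.

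If $T$ is compact, integrability follows from Lemma \ref{bound}. Suppose it is not. The support of $f_\tau$ confines $\gamma$ to a compact subset of $T$. Let $\lambda=\lambda(\gamma)\ge1$ be the least integer with these two properties:
\begin{itemize}
\item Lemma \ref{unif}(b) and \eqref{move} hold for some $b\le\lambda$;
\item each coset in $H_1/T$ on which $f_1(h\cdot x_1)\ne0$ has a representative with $\|h^{-1}\|\le q^\lambda$.
\end{itemize}
Below, $C$ denotes various constants independent of $\gamma$.

We first show that $\bar f(h)=0$ if $\|h\|\,\|h^{-1}\|>q^{C\lambda}$. By the Cartan decomposition, $h^*=ydy'$, with $d$ dominant diagonal and $y,y'$ in a fixed compact set. Some simple root is so large on $d$ that $d^{-1}y^{-1}K_\lambda yd$ contains a prescribed compact subgroup of the corresponding unipotent radical. By supercuspidality, we can prescribe this subgroup so that averaging over it kills the finitely many vectors $\pi(y')v$. Then $\pi(h^*)v$ has zero $K_\lambda$--average, as required. On the support of $\bar f$, moreover, $|\det h|^2$ is a constant times $|\det x_1|^{-1}$, which is bounded. So $\|h\|\le q^{C\lambda}$ there, and the proof of Proposition \ref{key} gives $c_k(\gamma)=0$ for $k\ge C\lambda$.

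For smaller $k$, take representatives $h,h_2$ as above. If $t\in T$ and $\|ht\,\Xi h_2^*\|\le q^k$, then $\|t\|\le q^{k+2\lambda}$. Such $t$ have volume at most $C\lambda^\ell$. By Lemma \ref{bound},
$$
\kappa|D|\sup_k|c_k|\le C\lambda^\ell\,\kappa|D|\,\Phi(x_1,|f_1|)\Phi(x_2,|f_2|)\le C\lambda^\ell .
$$

It remains to bound $\lambda$. The $f_j$ are finite combinations of characteristic functions of balls. Hence the set of $(\gamma,z)\in T'\times F$ with $|z|\ge q^{\lambda(\gamma)}$ is definable by a first-order formula, with parameters, in the valued field $F$. Macintyre's theorem \cite{Mac,PR} says that such a set is a finite Boolean combination of conditions ``$p(\gamma,z)$ is an $e$--th power,'' with $p$ a polynomial.

Regard each $p$ as a polynomial in $z$ over the ring of regular functions on $T$, and let $\Theta(\gamma)$ be the product of the leading coefficients of the nonzero ones. For bounded $\gamma$ and $|z|\ge C|\Theta(\gamma)|^{-1}$, each $p$ is its leading term times an element close to $1$. In this range, membership in our set is unchanged when $z$ is multiplied by $\varpi^{-e}$, for $e$ a common multiple of the exponents. Membership holds for large $z$, so it holds throughout the range. Thus $q^{\lambda(\gamma)}\le C|\Theta(\gamma)|^{-1}$. Since every power of $\log|\Theta|$ is locally integrable on $T$, the theorem follows.
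\end{proof}

In \cite[Definition 5.1]{GS3}, $\tau'$ is called the twisted endoscopic transfer of $\tau$ when $n=2m$ and $R_G\not\equiv0$. Theorem \ref{sing}, Lemma \ref{rallis}, and the result of \cite{Sh1} recalled in Remark 4.5 now give the following.

\begin{corollary}
Let $n=2m$, let $\tau$ be generic, and suppose that $L(s,\tau',\mathrm{sym}^2)$ is holomorphic at $s=0$. Then $R_G\not\equiv0$ if and only if $L(s,\tau'\times\tau)$ has a pole at $s=0$.
\end{corollary}

\centerline{Mathematics Subject Classification: 22E50, 22E35}
\end{document}
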